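# A short proof of the boundary representation of polyharmonic functions on the Poincaré disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Picardello, Salvatori and Woess proved that every λ-polyharmonic function on the Poincaré disk has a unique boundary representation by analytic functionals. Their proof rests on Helgason's theorem for eigenfunctions, which is classically proved with hypergeometric functions. We give a short proof of the whole statement, Helgason's theorem included, for every complex λ. It uses no special functions and solves no differential equation. One elementary inequality for Taylor coefficients at the origin gives both a uniqueness principle and the required growth bound.

## 1. Introduction

Let $\mathbb D$ be the open unit disk and $\mathbb T$ the unit circle. The hyperbolic Laplacian, the Poisson kernel and the Busemann function are

$$
L=\frac{(1-|z|^2)^2}{4}\,\Delta=(1-|z|^2)^2\,\partial\bar\partial,\qquad
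P(z,\xi)=\frac{1-|z|^2}{|\xi-z|^2},\qquad
\mathfrak h=-\log P .
$$

For $0<\rho<1$ let $A_\rho=\{\rho<|\xi|<1/\rho\}$. Let $\mathcal H(A_\rho)$ be the space of holomorphic functions on $A_\rho$, with locally uniform convergence. An *analytic functional* is a linear form $\nu$ on $\bigcup_\rho\mathcal H(A_\rho)$, the space of real-analytic functions on $\mathbb T$, that is continuous on each $\mathcal H(A_\rho)$. We write $\int g\,d\nu$ for $\nu(g)$.

**Theorem.** *Let $\lambda\in\mathbb C$ and $n\ge1$. Choose $s$ with $s^2=\lambda+\frac14$ such that $\mu=s+\frac12\notin\{0,-1,-2,\dots\}$. Put $d=1$ if $\lambda\ne-\frac14$, and $d=2$ if $\lambda=-\frac14$. Then $f:\mathbb D\to\mathbb C$ satisfies $(L-\lambda)^nf=0$ if and only if*

$$
f(z)=\sum_{k=0}^{n-1}\int_{\mathbb T}\mathfrak h(z,\xi)^{dk}\,P(z,\xi)^{\mu}\,d\nu_k(\xi)
$$

*for some analytic functionals $\nu_0,\dots,\nu_{n-1}$. These functionals are uniquely determined by $f$.*

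Every root with $\operatorname{Re}s\ge0$ is allowed. So the statement contains Theorem 1.1 of Picardello, Salvatori and Woess [PSW] for all $\lambda$, including the spectrum $(-\infty,-\frac14]$. Solutions of $Lu=\lambda u$ are called *λ-harmonic*. As usual we take solutions to be smooth, which is automatic by ellipticity. Remark 1 shows that even this fact can be avoided.

### Earlier proofs

The case $n=1$ is Helgason's theorem [H1, H2], and it carries the analytic difficulty. The most elementary proof I know of is the classical one, found in [H3, Introduction, §4]; see also [E]. It expands an eigenfunction in a Fourier series and identifies each term with a multiple of the Poisson transform of a character. It then evaluates these transforms as hypergeometric functions, and uses their behaviour for large parameter to bound the multiples.

There are other approaches to $n=1$. Bruggeman, Lewis and Zagier [BLZ] give an integral formula for the inverse Poisson transform as part of a study of models of the principal series. For general symmetric spaces, the proof in [K+] uses boundary values for equations with regular singularities. The simplified proof in [HHP], for generic parameters, uses Fuchsian equations.

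The case $n\ge2$ is proved in [PSW], with Helgason's theorem quoted. The higher kernels are constructed there by passing to the half-plane and then to logarithmic coordinates, and solving a recursive family of inhomogeneous differential equations. The value $\lambda=-\frac14$ is treated separately. An induction on $n$ finishes the proof.

### What is new

The contribution of this note is the proof, which is simpler in two places.

1. **The case $n=1$ is reduced to one inequality.** The Lemma in §2 shows that a λ-harmonic function is determined by its Taylor coefficients of $z^m$ and $\bar z^m$, and that these obey Cauchy's inequalities up to a factor 2 for large $m$. For the kernel $P^\mu$, the same coefficients are read off from the binomial series. Dividing one sequence by the other gives $\nu$. We never solve the radial equation, evaluate the Poisson transform of a character, or use asymptotics of special functions.

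2. **All the higher kernels come from one identity**, formula (8) below. It covers $\lambda=-\frac14$ and needs no change of model and no recursion.

Several ingredients are borrowed. Fourier coefficients on circles are used by Helgason, and the final induction is that of [PSW]. Pure Taylor coefficients parametrise solutions in the hypergeometric expansions of [KO] and [Kl]. Estimating a regular radial solution through an integral equation is standard in scattering theory [N, Ch. 12].

Differentiating the kernel in the eigenvalue is used on trees in [PW]. It is noted in [PSW] that this fails at $\lambda=-\frac14$; we differentiate in the exponent instead. No result from any of these papers is assumed below.

## 2. Cauchy's inequalities for λ-harmonic functions

For a smooth function $u$ on $\mathbb D$ and $p\ge0$, put

$$
a_p(u)=\frac{\partial^pu(0)}{p!},\qquad a_{-p}(u)=\frac{\bar\partial^pu(0)}{p!}.
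$$

These are the Taylor coefficients of $z^p$ and $\bar z^p$. For $m\in\mathbb Z$, put

$$
u_m(r)=\frac1{2\pi}\int_0^{2\pi}u(re^{i\theta})\,e^{-im\theta}\,d\theta .
$$

If $u$ is harmonic, then $r^{-|m|}u_m(r)=a_m(u)$. For λ-harmonic functions this holds up to a relative error that tends to zero as $|m|\to\infty$.

**Lemma.** *Let $Lu=\lambda u$ on $\mathbb D$. For $m\in\mathbb Z$ and $0<r<1$,*

$$
\bigl|r^{-|m|}u_m(r)-a_m(u)\bigr|\le\bigl(e^{\varepsilon(r)}-1\bigr)\,|a_m(u)|,
\qquad
\varepsilon(r)=\frac{|\lambda|}{|m|+1}\cdot\frac{r^2}{1-r^2}.
\tag{1}
$$

*Consequently:*

*(a) if $a_m(u)=0$ for all $m$, then $u=0$;*

*(b) $\limsup_{|m|\to\infty}|a_m(u)|^{1/|m|}\le1$.*

*Proof.* Write $p=|m|$, $a=a_m(u)$ and $v(r)=r^{-p}u_m(r)$. Exactly one monomial $z^j\bar z^k$ of degree at most $p$ has $j-k=m$, and its Taylor coefficient is $a$. So Taylor's formula shows that $v$ extends continuously to $0$, with $v(0)=a$.

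The equation for $u$ is $\Delta u=qu$, where $q(r)=4\lambda/(1-r^2)^2$. In polar coordinates it gives $u_m''+u_m'/r-p^2u_m/r^2=qu_m$, that is,

$$
(r^{2p+1}v')'=r^{2p+1}qv .
$$

Since $r^{2p+1}v'=r^p(ru_m'-pu_m)\to0$ as $r\to0$, we get

$$
v'(r)=r^{-2p-1}\int_0^r t^{2p+1}q(t)\,v(t)\,dt .
\tag{2}
$$

Put $W(r)=|a|+\int_0^r|v'|$, which is finite by (2). On $[0,r]$ we have $|v|\le W(r)$ and $|q|\le|q(r)|$. Hence (2) gives

$$
W'(r)=|v'(r)|\le\frac{r\,|q(r)|}{2p+2}\,W(r)=\varepsilon'(r)\,W(r).
$$

Thus $We^{-\varepsilon}$ is non-increasing, and $W(r)\le|a|e^{\varepsilon(r)}$. As $|v(r)-a|\le W(r)-|a|$, this proves (1).

If all $a_m(u)$ vanish, then by (1) so do all Fourier coefficients of $u$ on every circle $|z|=r$. This proves (a).

For (b), fix $r<1$. When $|m|$ is large enough that $e^{\varepsilon(r)}\le\frac32$, inequality (1) gives

$$
|a_m(u)|\le2r^{-|m|}|u_m(r)|\le 2r^{-|m|}\max_{|z|=r}|u| .
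\tag{3}
$$

So the upper limit in (b) is at most $1/r$. Let $r\to1$. ∎

## 3. Two standard facts about analytic functionals

We include the proofs for completeness. Put $\hat\nu(m)=\int\xi^{-m}\,d\nu$.

**(F1)** *If $\limsup_{|m|\to\infty}|c_m|^{1/|m|}\le1$, there is exactly one analytic functional $\nu$ with $\hat\nu(m)=c_m$ for all $m\in\mathbb Z$.*

The Laurent series $g=\sum g_m\xi^{-m}$ of $g\in\mathcal H(A_\rho)$ converges in $\mathcal H(A_\rho)$. So the only candidate is $\nu(g)=\sum g_mc_m$. For $\rho<\sigma<1$, Cauchy's inequalities give $|g_m|\le\sigma^{|m|}\sup_{A_\sigma}|g|$. Since $\sum|c_m|\sigma^{|m|}<\infty$, the candidate is well defined and continuous.

**(F2)** *For each integer $j\ge0$, the function $z\mapsto\int\mathfrak h^jP^\mu\,d\nu$ is smooth and may be differentiated under the integral sign.*

With principal logarithms,

$$
\mathfrak h(z,\xi)=\log(1-z/\xi)+\log(1-\bar z\xi)-\log(1-z\bar z).
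\tag{4}
$$

For $|z|<\rho$ and $\xi\in A_\rho$, the right side is smooth in $(z,\xi)$ and holomorphic in $\xi$. The same then holds for $\mathfrak h^jP^\mu=\mathfrak h^je^{-\mu\mathfrak h}$ and all its derivatives in $\operatorname{Re}z$ and $\operatorname{Im}z$. The corresponding difference quotients therefore converge in $\mathcal H(A_\rho)$, where $\nu$ is continuous.

## 4. Proof of the theorem

Write

$$
D=L-\lambda,\qquad T_k\nu(z)=\int_{\mathbb T}\mathfrak h(z,\xi)^{dk}\,P(z,\xi)^\mu\,d\nu(\xi).
$$

For $\xi\in\mathbb T$, the function $P=\operatorname{Re}\frac{\xi+z}{\xi-z}$ is harmonic in $z$, and $|\partial P|=|\xi-z|^{-2}=P/(1-|z|^2)$. The chain rule gives

$$
LP^\alpha=\alpha(\alpha-1)P^\alpha\qquad(\alpha\in\mathbb C).
\tag{5}
$$

Since $\mu(\mu-1)=\lambda$, every $T_0\nu$ is λ-harmonic, by (F2).

### The case $n=1$

By (4),

$$
P^\mu=(1-z\bar z)^\mu\,(1-z/\xi)^{-\mu}\,(1-\bar z\xi)^{-\mu}.
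$$

The terms of its Taylor series that do not contain $\bar z$ form the binomial series of $(1-z/\xi)^{-\mu}$. Those that do not contain $z$ form the series of $(1-\bar z\xi)^{-\mu}$. Hence, by (F2),

$$
a_m(T_0\nu)=b_{|m|}\,\hat\nu(m),\qquad b_p=\frac{\mu(\mu+1)\cdots(\mu+p-1)}{p!},\quad b_0=1 .
\tag{6}
$$

By the assumption on $\mu$, no $b_p$ vanishes. Also $b_{p+1}/b_p\to1$, so $|b_p|^{1/p}\to1$.

Let $u$ be λ-harmonic. By (6), the equation $u=T_0\nu$ forces

$$
\hat\nu(m)=a_m(u)/b_{|m|}\qquad(m\in\mathbb Z).
\tag{7}
$$

By Lemma (b) and (F1), exactly one analytic functional $\nu$ satisfies (7). For this $\nu$, the function $u-T_0\nu$ is λ-harmonic and all its coefficients $a_m$ vanish. By Lemma (a), $u=T_0\nu$.

### The general case

Take $\alpha=\mu-t$ in (5). Then $P^\alpha=e^{t\mathfrak h}P^\mu$ and $\alpha(\alpha-1)-\lambda=t^2-2st$, so

$$
D^k\bigl(e^{t\mathfrak h}P^\mu\bigr)=(t^2-2st)^k\,e^{t\mathfrak h}P^\mu .
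\tag{8}
$$

The polynomial $(t^2-2st)^k$ vanishes at $t=0$ to order exactly $dk$. Differentiating (8) $dk$ times at $t=0$ therefore gives

$$
D^k\bigl(\mathfrak h^{dk}P^\mu\bigr)=\gamma_kP^\mu,\qquad\gamma_k\ne0 .
$$

Explicitly, $\gamma_k=k!\,(-2s)^k$ if $s\ne0$, and $\gamma_k=(2k)!$ if $s=0$. By (F2),

$$
D^kT_k\nu=\gamma_kT_0\nu,\qquad D^{k+1}T_k\nu=0 .
\tag{9}
$$

In particular, $D^n$ annihilates every sum $\sum_{k<n}T_k\nu_k$.

Conversely, let $D^nf=0$ with $n\ge2$, and assume the theorem for $n-1$. By (9), a representation $f=\sum_{k<n}T_k\nu_k$ forces

$$
\gamma_{n-1}\,T_0\nu_{n-1}=D^{n-1}f .
$$

The right side is λ-harmonic, so by the case $n=1$ exactly one $\nu_{n-1}$ satisfies this equation. For that functional, (9) gives $D^{n-1}(f-T_{n-1}\nu_{n-1})=0$. The induction hypothesis now gives existence and uniqueness of $\nu_0,\dots,\nu_{n-2}$. ∎

## 5. Remarks

**1. Elliptic regularity is not needed.** Suppose only that $f\in C^{2n}$, so that the Lemma is needed for $u\in C^2$. Further smoothness of $u$ was used only to identify the limit of $v$ at $0$. Formula (2) still holds, and $v=O(r^{-p})$ as $r\to0$.

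If $v=O(r^{-j})$ with $1\le j\le p$, then (2) gives $v'=O(r^{1-j})$. Integrating over $[r,\frac12]$ gives $v=O(r^{1-j})$. After $p$ such steps $v$ is bounded, so $v'=O(r)$ and $v$ has a limit at $0$. Take this limit as the definition of $a_m(u)$. It is linear in $u$ and agrees with the earlier definition for smooth functions, so the rest of the proof is unchanged.

**2. The condition on $\mu$ is sharp.** If $\mu\in\{0,-1,-2,\dots\}$, then $b_p=0$ for some $p$. Let $\nu$ be the functional whose only non-zero coefficient is $\hat\nu(p)=1$. By (6) and Lemma (a), $T_0\nu=0$, so uniqueness fails. These are the exceptional parameters found by Helgason [H3].
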